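\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[Dispersive estimates for partially decaying potentials]{Dispersive estimates for Schr\"odinger operators with potentials that decay only in some directions}
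\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $L^1(\R^n)\to L^\infty(\R^n)$ dispersive estimate, with the free rate $|t|^{-n/2}$, for $H=-\Delta+V$ when $V$ is almost periodic along a proper subspace and decays only in the transverse directions. The subspace may be a hyperplane. No smallness, Diophantine condition or energy cutoff is needed, and the spectral hypothesis is a uniform weighted $L^2$ bound for the resolvent. We verify this hypothesis for repulsive potentials of any size with compact transverse support, such as infinite chains and layers of scatterers. For periodic potentials in the plane without threshold resonances, we show that the estimate holds if and only if there are no guided waves.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=-\Delta+V$ act on $L^2(\R^n)$, with $V$ bounded and real. If $V$ has enough decay and smoothness, and there is no eigenvalue or resonance at zero, then
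\begin{equation}\label{classical}
\|e^{-itH}P_{ac}\|_{L^1\to L^\infty}\les |t|^{-n/2}.
\end{equation}
This is due to Journ\'e, Soffer and Sogge \cite{JSS} for $n\ge3$, to Weder \cite{Wed} and Goldberg and Schlag \cite{GS} for $n=1$, and to Schlag \cite{Sc} for $n=2$. Erdo\u{g}an and Green \cite{EG} studied the zero energy obstructions in the plane. They showed that \eqref{classical} survives an s-wave resonance, which is the obstruction carried by the free Laplacian.

The proofs of these results use that the weighted free resolvent is compact, that it is small at high energies, and that zero is its only threshold. Now write $\R^n=\R^d_x\times\R^m_y$ and suppose that $V$ is periodic in $x$ and decays only in $y$, as for a diffraction grating or a chain of atoms. All three properties are lost. There is no compactness, and a fast particle can stay near the potential by moving parallel to it. Every energy $E\ge0$ is a threshold, since the transverse energy $E-|\xi|^2$ vanishes for some longitudinal momentum $\xi$. When $m=1,2$, the zero energy resonance of $-\Delta_y$ makes the free resolvent singular at each of these energies.

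The spectral and scattering theory of partially periodic operators goes back to Davies and Simon \cite{DS}. Filonov and Klopp \cite{FK} proved absolute continuity of the spectrum. Richard and Tiedra de Aldecoa \cite{RT} obtained threshold expansions, in the spirit of Jensen and Nenciu \cite{JN}, for a periodic boundary condition. Scattering by potentials concentrated near a subspace, and the transport of surface states, were studied in \cite{BM,BDKMY}.

Much less is known about pointwise decay for non-decaying potentials. In dimension one there are estimates, with slower rates, for periodic potentials \cite{Fir,Cuc}, and on the lattice for some quasi-periodic and limit-periodic ones \cite{BZ,BDFY}. In higher dimensions one can treat potentials that are independent of $x$, since the evolution then factorizes; see, e.g., \cite{QS}. Forcella and Visciglia \cite{FV} studied nonlinear scattering for repulsive potentials that are periodic in all but one direction, and took the dispersive estimate as a hypothesis. To our knowledge, \eqref{classical} was not known for large potentials that decay in $y$ and are periodic, but not constant, in $x$.

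We consider the larger class of real potentials
$$
V(x,y)=\sum_{\theta\in\Gamma}e^{i\theta\cdot x}V_\theta(y),\qquad x\in\R^d,\quad y\in\R^m,\quad d,m\ge1,\quad n=d+m,
$$
where $\Gamma$ is any countable subgroup of $\R^d$, possibly dense. We assume throughout that
\begin{equation}\label{A}
\sum_{\theta\in\Gamma}\|\la y\ra^\beta V_\theta\|_{W^{\kappa,\infty}(\R^m)}<\infty,\qquad
\begin{cases}\beta>3,\ \kappa=0,& m=1,\\ \beta>2,\ \kappa=0,& m=2,\\ \beta>m,\ \kappa=\lfloor m/2\rfloor+1,& m\ge3.\end{cases}
\end{equation}
Let $w=\la y\ra^{-\beta/2}$. We say that $H$ is \emph{regular} if
\begin{equation}\label{reg}
\sup_{\Im z>0}\|w(H-z)^{-1}w\|_{L^2\to L^2}<\infty.
\end{equation}
This replaces the absence of eigenvalues and resonances. It implies that $P_{ac}=I$. Define
$$
\omega(t)=\begin{cases}\la t\ra^{-3/2},&m=1,\\ \la t\ra^{-1}\log^{-2}(2+|t|),&m=2,\\ \la t\ra^{-m/2},&m\ge3.\end{cases}
$$
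Our main result is as follows.

\begin{theorem}\label{main}
Assume \eqref{A}. If $H$ is regular, then for all $t\ne0$
\begin{equation}\label{disp}
\|e^{-itH}\|_{L^1(\R^n)\to L^\infty(\R^n)}\les |t|^{-n/2},
\end{equation}
and, for $1\le p\le2$,
\begin{equation}\label{weighted}
\|we^{-itH}w\|_{L^p_xL^2_y\to L^{p'}_xL^2_y}\les |t|^{-d(\frac1p-\frac12)}\omega(t).
\end{equation}
Conversely, \eqref{weighted} with $p=2$ implies that $H$ is regular.
\end{theorem}

For repulsive potentials no spectral hypothesis is needed.

\begin{theorem}\label{repulsive}
Assume \eqref{A}. Suppose that $V\not\equiv0$ vanishes for large $|y|$, that $\nabla_yV\in L^\infty$, and that $y\cdot\nabla_yV\le0$. Then $H$ is regular. In particular, \eqref{disp} and \eqref{weighted} hold.
\end{theorem}

For example, let $v\in C_c^\infty(\R^n)$ be radial and nonincreasing, of any size. Then \eqref{disp} holds for
$$
V(x,y)=\sum_{j\in\Z^d}\big(2+\cos(\alpha\cdot j)\big)\,v(x-j,y),
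$$
for every $\alpha\in\R^d$ and every $1\le d\le n-1$.

In the plane we can describe the obstructions concretely. Let $d=m=1$, $\Gamma=\Z$ and $\Sigma=(0,2\pi)\times\R$. Consider nonzero distributional solutions of
$$
H\psi=E\psi,\qquad \psi=\sum_{\theta\in\Z}e^{i(\xi+\theta)x}\psi_\theta(y),\qquad \xi,E\in\R.
$$
We call $\psi$ a \emph{guided wave} if $\psi\in L^2(\Sigma)$. We call it a \emph{threshold resonance} if $\psi\notin L^2(\Sigma)$, but the terms with $(\xi+\theta)^2=E$ are bounded and the sum of the other terms is in $L^2(\Sigma)$.

\begin{theorem}\label{plane}
Let $d=m=1$ and $\Gamma=\Z$, and assume \eqref{A}. If there are neither guided waves nor threshold resonances, then $H$ is regular and
$$\|e^{-itH}\|_{L^1(\R^2)\to L^\infty(\R^2)}\les|t|^{-1}.$$
If there is a guided wave, then $|t|\,\|e^{-itH}\|_{L^1\to L^\infty}\to\infty$ as $|t|\to\infty$.
\end{theorem}

\noindent{\bf Remarks.} i) By \cite{KT}, \eqref{disp} gives the full range of global Strichartz estimates.\\
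ii) Regularity is stable under perturbations of $V$ that are small in $\la y\ra^{-\beta}L^\infty$. Thus \eqref{disp} holds for all potentials satisfying \eqref{A} that are close enough to one in Theorem~\ref{repulsive}.\\
iii) For $m\ge3$ and small $V$, \eqref{disp} follows by summing the Born series. For $m\le2$ the free operator is not regular, so even small potentials need a different argument.\\
iv) We do not claim that \eqref{A} is optimal, and we leave open the effect of threshold resonances in Theorem~\ref{plane}.

\smallskip
The proof of Theorem~\ref{main} has two steps. First, we show that the weighted evolution is an absolutely convergent superposition of Galilean transformations of the free flow in $x$. The use of operator-valued Wiener theorems for dispersive estimates is due to Beceanu \cite{Bec} and Beceanu and Goldberg \cite{BG}, and the Galilean identity was used in \cite{JSS}. Here the potential changes the longitudinal momentum, so infinitely many thresholds interact. The new ingredient is Lemma~\ref{slab}, which shows that $p$ thresholds in arbitrary position cost only a power of $p$. Second, we integrate over the time at which the wave first meets the potential. For $m\le2$ this integral cannot be bounded by absolute values. However, its phase is always convex, and this suffices.

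Section~\ref{sec:wiener} contains the Wiener theorem, which is applied to the resolvent in Section~\ref{sec:res}. We prove \eqref{disp} for $m\le2$ in Section~\ref{sec:low}, and for $m\ge3$ in Section~\ref{sec:high}. Theorems~\ref{repulsive} and \ref{plane} are proved in Sections~\ref{sec:rep} and \ref{sec:plane}. By complex conjugation, it is enough to consider $t>0$.

\section{A Wiener theorem}\label{sec:wiener}

Let $\cB$ be the algebra of bounded operators on $L^2(\R^m)$. Let $\cM$ be the space of functions
$$
\sigma(\xi,\lambda)=\int_{\R^d\times\R}e^{i(\lambda\tau-\xi\cdot a)}A(a,\tau)\,d\mu(a,\tau),\qquad(\xi,\lambda)\in\R^d\times\R,
$$
where $\mu$ is a positive measure and $A$ is Bochner integrable with values in $\cB$. The vector measure $A\,d\mu$ is determined by $\sigma$, and the norm $\|\sigma\|_\cM=\int\|A\|\,d\mu$ makes $\cM$ a Banach algebra.

With $D=-i\nabla_x$, we consider families of operators on $L^2(\R^n)$ of the form
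\begin{equation}\label{family}
S(E)=\sum_{\theta\in\Gamma}e^{i\theta\cdot x}\sigma_\theta(D,E-|D|^2),\qquad E\in\R,
\end{equation}
and the two norms
$$
\|S\|_0=\sum_\theta\sup\|\sigma_\theta\|\ \le\ \|S\|_\cW=\sum_\theta\|\sigma_\theta\|_\cM .
$$
The first norm makes sense for bounded continuous symbols $\sigma_\theta$. The terms of \eqref{family} are the Bohr--Fourier coefficients of $b\mapsto e^{ib\cdot D}Se^{-ib\cdot D}$, and
\begin{equation}\label{supnorm}
\sup_E\|\sigma(D,E-|D|^2)\|=\sup_{\xi,\lambda}\|\sigma(\xi,\lambda)\|.
\end{equation}
Hence $S$ determines the symbols. Set
$$\ell_\theta(\xi,\lambda)=\lambda-2\theta\cdot\xi-|\theta|^2.$$
Moving $e^{i\theta\cdot x}$ from the right of $\sigma(D,E-|D|^2)$ to its left replaces $\sigma(\xi,\lambda)$ by the \emph{shifted} symbol $\sigma(\xi+\theta,\ell_\theta(\xi,\lambda))$. This preserves both the supremum and the $\cM$ norm. Both norms are therefore submultiplicative, and $\cW=\{S:\|S\|_\cW<\infty\}$ is a Banach algebra.

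\begin{defin}
A smooth function $\Phi:\R^p\to\cB$ is $R$-flat if $\Phi(u)$ does not change when a coordinate with $|u_j|\ge R$ is replaced by $R$. A symbol is elementary if it equals $\Phi(\ell_{\gamma_1},\dots,\ell_{\gamma_p})$ for some $\gamma_j\in\Gamma$ and some flat $\Phi$. We denote by $\cP$ the set of finite sums \eqref{family} with elementary symbols.
\end{defin}

The shift by $\theta$ takes $\ell_\gamma$ to $\ell_{\gamma+\theta}$, so $\cP$ is a unital $*$-algebra. Lemma~\ref{slab} below shows that $\cP\subset\cW$. Let $\cA$ be the closure of $\cP$ in $\cW$.

\begin{theorem}\label{wiener}
Let $S\in\cA$. If $S(E)$ is invertible on $L^2(\R^n)$ for every $E\in\R$, and $\sup_E\|S(E)^{-1}\|<\infty$, then $S^{-1}\in\cA$.
\end{theorem}

We divide the proof into three lemmas. The point of the first is that the constant does not depend on the $\gamma_j$.

\begin{lemma}\label{slab}
Let $\Phi:\R^p\to\cB$ be $R$-flat, with $\|\partial^\alpha\Phi\|\le1$ for $|\alpha|\le d+2$. Then, for all $\gamma_1,\dots,\gamma_p\in\R^d$,
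$$\|\Phi(\ell_{\gamma_1},\dots,\ell_{\gamma_p})\|_\cM\le C_{d,R}\,(p+1)^{2d+3}.$$
\end{lemma}

\begin{proof}
Write $\ell_j=\ell_{\gamma_j}$ and $v_j=\nabla\ell_j\in\R^{d+1}$. Let $\mathsf E_j$ be the operation of setting $u_j=R$. These operations commute, and $(1-\mathsf E_j)\Phi$ is supported in $|u_j|\le R$. For any list of indices $j_1,\dots,j_q$ we have
\begin{equation}\label{tele}
1=\sum_{i=1}^q(1-\mathsf E_{j_i})\mathsf E_{j_1}\cdots \mathsf E_{j_{i-1}}+\mathsf E_{j_1}\cdots \mathsf E_{j_q}.
\end{equation}
We expand $\Phi$ by using \eqref{tele} repeatedly. In a given term, call $j$ a \emph{pivot} if $1-\mathsf E_j$ has been applied, \emph{frozen} if $\mathsf E_j$ has been applied, and \emph{free} otherwise. At the start all indices are free.

Suppose a term has pivots $k_1,\dots,k_r$, in the order chosen. Let $L_i$ be the span of $v_{k_1},\dots,v_{k_i}$, with $L_0=\{0\}$. List the free indices with $v_j\notin L_r$ in order of decreasing distance from $v_j$ to $L_r$, and apply \eqref{tele}. The last term of \eqref{tele} is not expanded further. Each of the others has a new pivot, and we repeat the step for it. The pivot vectors are linearly independent, so there are at most $d+1$ pivots. The process ends with at most $(p+1)^{d+1}$ terms.

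In a final term, each free index satisfies $v_j=\sum_{i\le r}c_{i}v_{k_i}$. Let $e_1,\dots,e_r$ be the Gram--Schmidt basis of the pivot vectors, and let $d_i=v_{k_i}\cdot e_i=\operatorname{dist}(v_{k_i},L_{i-1})$. When $k_i$ was chosen, all free indices at a greater distance from $L_{i-1}$ were frozen. Hence $|v_j\cdot e_i|\le d_i$, and $|v_{k_l}\cdot e_i|\le d_i$ for $l>i$. Taking the inner product with $e_i$ gives $|c_i|\le1+\sum_{l>i}|c_l|$, so $|c_i|\le2^d$.

Each free $\ell_j$ is thus a constant plus a combination of $\ell_{k_1},\dots,\ell_{k_r}$ with bounded coefficients. After the substitution $u_j=\ell_j$, the term becomes $F(\ell_{k_1},\dots,\ell_{k_r})$, where $F$ is supported in $[-R,R]^r$ and its derivatives of order at most $d+2$ are $O((p+1)^{d+2})$. Since $r\le d+1$, we get $\|\widehat F\|_{L^1(\R^r;\cB)}\les(p+1)^{d+2}$. By Fourier inversion, this also bounds the $\cM$ norm of the term.
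\end{proof}

\begin{lemma}\label{radius}
If $Q\in\cA$ and $\|Q\|_0<1$, then $\sum_{N\ge0}\|Q^N\|_\cW<\infty$.
\end{lemma}

\begin{proof}
Write $Q=Q'+Q''$ with $Q'\in\cP$ and $\|Q''\|_\cW$ small. The finitely many symbols of $Q'$ have the form $\sigma'_\theta=\Phi_\theta(\ell_{\gamma_1},\dots,\ell_{\gamma_p})$. We can choose numbers $c_\theta>c'_\theta:=\sup\|\sigma_\theta'\|$ with
$$q:=\sum_\theta c_\theta+\|Q''\|_\cW<1.$$
We may assume that $\|\Phi_\theta\|\le c_\theta$ on all of $\R^p$. Indeed, $\Phi_\theta$ is uniformly continuous, and it suffices to multiply it by a fine mollification of the indicator function of $\{\|\Phi_\theta\|\le(c_\theta+c_\theta')/2\}$. This does not change $\sigma'_\theta$, and it preserves flatness with a larger $R$. Fix $C_1\ge1$ such that $\|\partial^\alpha\Phi_\theta\|\le C_1c_\theta$ for $|\alpha|\le d+2$.

Expand $Q^N$ and move all exponentials to the left. The symbol of each term is a product of $N$ shifted symbols of $Q'$ or $Q''$. Write each factor coming from $Q''$ as an integral of $e^{i(\lambda\tau-\xi\cdot a)}A(a,\tau)$. Fix the integration variables and take out the scalar exponentials, which have norm one in $\cM$. What remains is a product of constant operators $A$ and of factors $\Phi_\theta$ evaluated at shifted $\ell_\gamma$.

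Give each of the latter factors its own $p$ variables. The product is then an $R$-flat function of at most $pN$ variables. A derivative of order at most $d+2$ affects at most $d+2$ factors, so it is bounded by $C_1^{d+2}\prod c_\theta\prod\|A\|$. Applying Lemma~\ref{slab}, integrating and summing, we obtain
$$\|Q^N\|_\cW\le C(pN+1)^{2d+3}q^N,$$
with $C$ independent of $N$.
\end{proof}

We also use the theorem of Bochner and Phillips \cite{BP}, in the following form. Let $\cC$ be a unital Banach algebra, and let $f(b)=\sum_{\theta\in\Gamma}e^{i\theta\cdot b}f_\theta$ with $\sum\|f_\theta\|_\cC<\infty$. If $f(b)$ is invertible for all $b\in\R^d$, with uniformly bounded inverses, then $f(b)^{-1}$ is an absolutely convergent series of the same kind. The usual statement requires invertibility at every character of the discrete group $\Gamma$. This follows from the uniform bound, since the characters $\theta\mapsto e^{i\theta\cdot b}$ are dense.

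\begin{lemma}\label{weak}
Under the hypotheses of Theorem~\ref{wiener}, $S^{-1}$ is a limit of elements of $\cP$ in the norm $\|\cdot\|_0$.
\end{lemma}

\begin{proof}
Let $\cC$ be the closure of $\cP$ in the norm $\sup_E\|S(E)\|$. It is a unital $C^*$-subalgebra of the algebra of all bounded operator families, so $S^{-1}\in\cC$. Conjugation by $e^{ib\cdot D}$ is an isometric automorphism of $\cC$. The Bochner--Phillips theorem, applied to $f(b)=e^{ib\cdot D}Se^{-ib\cdot D}$, gives
$$e^{ib\cdot D}S^{-1}e^{-ib\cdot D}=\sum_\theta e^{i\theta\cdot b}Z_\theta,\qquad\sum_\theta\|Z_\theta\|_\cC<\infty.$$
Approximate $S^{-1}$ in $\cC$ by elements of $\cP$ and take Bohr--Fourier coefficients. By \eqref{supnorm}, $Z_\theta=e^{i\theta\cdot x}\zeta_\theta(D,E-|D|^2)$, where $\zeta_\theta$ is a uniform limit of elementary symbols and $\sup\|\zeta_\theta\|=\|Z_\theta\|_\cC$. Setting $b=0$ proves the claim.
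\end{proof}

\begin{proof}[Proof of Theorem~\ref{wiener}]
By Lemma~\ref{weak} there is $P\in\cP$ with $\|S^{-1}-P\|_0\|S\|_0<1$. Then $Q=I-PS$ belongs to $\cA$, and $\|Q\|_0<1$. By Lemma~\ref{radius}, $S^{-1}=\sum_NQ^NP\in\cA$.
\end{proof}

\section{Structure of the resolvent}\label{sec:res}

We compare $H$ with a regular operator $H_*=-\Delta_x+h$, where $h=-\Delta_y+V_*$. For $m\ge3$ we take $V_*=0$. For $m\le2$ we fix a nonzero, radial, nonincreasing $V_*\in C_c^\infty(\R^m)$. In that case $h\ge0$, and $h\psi=0$ has no nonzero bounded solution. To see this, test against $\chi_j^2\psi$, where $\chi_j\to1$ are cutoffs with $\|\nabla\chi_j\|_2\to0$. So $h$ has no eigenvalues, and zero is a regular point of its spectrum (see \cite[Section 5]{EG} for $m=2$).

For such $h$ we have $|e^{-ith}(y,y')|\les t^{-m/2}$, by \cite{Wed,GS,Sc}. For $t>2$ we also have
$$
|e^{-ith}(y,y')|\les\omega(t)\begin{cases}\la y\ra\la y'\ra,&m=1,\\ \log^2(2+|y|)\log^2(2+|y'|),&m=2,\end{cases}
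$$
by \cite[Theorem 1.2]{EKMT} and \cite[Theorem 1.1]{EG2}. Let $k(\tau)=we^{-i\tau h}w$, and let $\fS_p$ denote the Schatten classes. The bounds above give
\begin{equation}\label{kbound}
\|k(\tau)\|\les\omega(\tau)\quad(m\ge1),\qquad\|k(\tau)\|_{\fS_{2m}}\les(1+\tau^{-1/2})\omega(\tau)\quad(m\le2).
\end{equation}
For $m=2$ and small $\tau$ we used $\|k\|_{\fS_4}^2\le\|k\|_{\fS_2}\|k\|$. All convolutions with $\omega$ are taken with $\omega$ restricted to $[0,\infty)$. Since $\omega$ is integrable and $\omega(t/2)\les\omega(t)$, we have $\omega*\omega\les\omega$.

Define
$$B=w^{-2}(V-V_*)=\sum_\theta e^{i\theta\cdot x}B_\theta(y),$$
and let $K(z)=w(H_*-z)^{-1}w$ and $G(z)=w(H-z)^{-1}w$. Then
$$K(z)=\hat k(z-|D|^2),\qquad\hat k(z)=i\int_0^\infty e^{iz\tau}k(\tau)\,d\tau.$$
By \eqref{kbound}, $K$ is bounded and uniformly continuous on $\Im z\ge0$. Functions with smooth, compactly supported Fourier transform are dense in $L^1(\R;\cB)$. Hence $K$, restricted to the real line, belongs to $\cA$. By \eqref{A}, so does $B$.

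Every $S\in\cW$ has a \emph{representation}
\begin{equation}\label{rep}
S(E)=\int e^{iE\tau}\,\cG_{\theta,a,\tau}\otimes A\,d\mu,\qquad\cG_{\theta,a,\tau}=e^{i\theta\cdot x}e^{-ia\cdot D}e^{i\tau\Delta_x},
\end{equation}
where $\theta,a,\tau,A$ are functions on a measure space and $\int\|A\|\,d\mu<\infty$. We call the distribution of $\tau$ under $\|A\|\,d\mu$ the \emph{profile} of the representation. The representation given by the symbols of $S$ has the smallest profile, which we denote by $\nu_S$. We have the Galilean identity
\begin{equation}\label{gal}
e^{is\Delta_x}e^{i\theta\cdot x}=e^{i\theta\cdot x-is|\theta|^2}e^{-2is\theta\cdot D}e^{is\Delta_x}.
\end{equation}
It shows that a product of two operators $\cG$ is a unimodular multiple of a third, and that their times $\tau$ add. So representations can be multiplied, and $\nu_{SS'}\le\nu_S*\nu_{S'}$.

\begin{prop}\label{structure}
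Let $H$ be regular. Then $G(E)=G(E+i0)$ belongs to $\cA$, and $\nu_G\les1_{\tau>0}\,\omega(\tau)\,d\tau$. For any representation of $G$ and any bounded interval $I$,
\begin{equation}\label{time}
\int_{\tau\in I}e^{iE\tau}\cG_{\theta,a,\tau}\otimes A\,d\mu=i\int_{I\cap(0,\infty)}e^{iE\tau}we^{-i\tau H}w\,d\tau.
\end{equation}
\end{prop}

\begin{proof}
For $\Im z>0$ the resolvent identities give
\begin{equation}\label{resid}
G=K-KBG=K-GBK,\qquad(I+KB)^{-1}=I-GB.
\end{equation}
By \eqref{reg} and the uniform continuity of $K$, the operators $I+K(E)B$ have uniformly bounded inverses, and $G(E+i\eps)$ converges uniformly as $\eps\to0$. Theorem~\ref{wiener} shows that $G=(I+KB)^{-1}K\in\cA$. Its profile is at most the convolution of a finite measure with $\omega$. Hence $\nu_G=\nu(\tau)\,d\tau$ with $\nu\in L^1\cap L^\infty$.

For $f,g\in L^2$, the function $\la G(E)f,g\ra$ is the distributional Fourier transform of $i1_{\tau>0}\la we^{-i\tau H}wf,g\ra$. Comparing with \eqref{rep} gives \eqref{time}. Taking $I\subset(-\infty,0)$ and using the uniqueness of symbols, we find that $\nu=0$ for $\tau<0$.

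It remains to bound $\nu$ pointwise. Differentiating \eqref{resid} gives
$$\partial_zG=(I-GB)(\partial_zK)(I-BG).$$
On the line $\Im z=\eps$, the profiles of $G$ and $\partial_zG$ are $e^{-\eps\tau}\nu$ and $\tau e^{-\eps\tau}\nu$, by \eqref{time}. With $\omega_1(\tau)=\tau\omega(\tau)$, we obtain
$$\tau\nu(\tau)\les(\omega_1+\nu*\omega_1+\nu*\omega_1*\nu)(\tau).$$
In each convolution some argument is at least $\tau/3$. Therefore
$$\nu(\tau)\les\omega(\tau)+\Big(\frac1\tau\int_0^\tau s\,\omega(s)\,ds\Big)\|\nu\|_{L^\infty(\tau/3,\tau)}.$$
The factor in parentheses tends to zero as $\tau\to\infty$, because $\omega\in L^1$. So the finite quantity $N(T)=\|\nu/\omega\|_{L^\infty(0,T)}$ satisfies $N(T)\le C+\frac12N(T)$, with $C$ independent of $T$.
\end{proof}

We can now prove \eqref{weighted}. The norm of $\cG_{\theta,a,\tau}\otimes A$ from $L^p_xL^2_y$ to $L^{p'}_xL^2_y$ is $\les\tau^{-d(1/p-1/2)}\|A\|$. Take $I=[t,t+\eps]$ in \eqref{time}, divide by $\eps$, and let $\eps\to0$. The converse statement of Theorem~\ref{main} follows from $G(z)=i\int_0^\infty e^{izt}we^{-itH}w\,dt$.

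We next reduce \eqref{disp} to an estimate in the transverse variable. Let $\cT=B-BGB$, and write $(f,g)=\int fg\,dy$ for the bilinear pairing.

\begin{corollary}\label{reduction}
Let $H$ be regular, and fix a representation of $\cT$ with $\tau\ge0$. Then \eqref{disp} holds provided that, for all $f,g\in L^1\cap L^2(\R^m)$,
\begin{multline}\label{goal}
\Big|\int_{\tau<t}\int_0^{t-\tau}e^{i\varphi(s)}\big(Awe^{-ish}f,\,we^{-i(t-\tau-s)h}g\big)\,ds\,d\mu\Big|\\ \les t^{-m/2}\|f\|_1\|g\|_1,
\end{multline}
uniformly over real convex polynomials $\varphi$ of degree at most two whose coefficients depend measurably on $(\theta,a,\tau)$.
\end{corollary}

\begin{proof}
Let $U(t)=e^{-itH_*}$ and $W=wBw$. Duhamel's formula gives
\begin{multline*}
e^{-itH}=U(t)-i\int_0^tU(t-s)WU(s)\,ds\\-\int_0^t\int_0^{t-\tau}U(t-\tau-s)We^{-i\tau H}WU(s)\,ds\,d\tau.
\end{multline*}
By uniqueness of the Fourier transform, as in \eqref{time}, and approximation by step functions of $\tau$, this becomes
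$$e^{-itH}=U(t)-i\int_{\tau<t}\int_0^{t-\tau}U(s')w\,(\cG_{\theta,a,\tau}\otimes A)\,wU(s)\,ds\,d\mu,$$
where $s'=t-\tau-s$. The term $U(t)$ satisfies \eqref{disp}. By \eqref{gal}, the factor of the integrand that acts on $x$ has kernel
$$(4\pi it)^{-d/2}e^{i\varphi},\qquad\varphi=\theta\cdot x-s'|\theta|^2+\frac{|x-x'-a-2s'\theta|^2}{4t}.$$
This phase is convex in $s$. It suffices to test \eqref{disp} on indicator functions of boxes, which are products of a function of $x$ and a function of $y$. For these, apply \eqref{goal} with $x,x'$ fixed.
\end{proof}

\section{Codimensions one and two}\label{sec:low}

In this section $m\le2$, $H$ is regular, and we prove the following.

\begin{prop}\label{lowprop}
The bound \eqref{goal} holds for the representation of
$$\cT=B-BKB+BKBGB$$
obtained by multiplying those of $B$, $K$ and $G$.
\end{prop}

Fix $\delta\in(0,\frac14]$ with $\beta>4-m+4\delta$. We write
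$$g_s(u)=(4\pi is)^{-m/2}e^{i|u|^2/4s},\qquad I_j=[2^j,2^{j+1}],\quad j\in\Z.$$
The letter $\varphi$ denotes a smooth real convex function, and no constant depends on it. The $BV$ norm is the supremum plus the total variation.

\begin{lemma}\label{vdc}
For $u>0$ and compact intervals $I\subset(0,\infty)$,
\begin{align}
\Big|\int_{I\cap I_j}e^{i\varphi(s)+iu^2/4s}\,ds\Big|&\les2^j\min(1,2^{j/2}/u),\label{vdc1}\\
\Big|\int_{I}e^{i\varphi(s)+iu^2/4s}\,us^{-3/2}\,ds\Big|&\les1.\label{vdc2}
\end{align}
\end{lemma}

\begin{proof}
The phase $\psi=\varphi+u^2/4s$ satisfies $\psi''\ge u^2/2s^3$, so \eqref{vdc1} is van der Corput's lemma. Let $s_0$ minimize $|\psi'|$ on $I$. Since $\psi'$ is increasing,
$$|\psi'(s)|\ge|\psi'(s)-\psi'(s_0)|\ge\tfrac14u^2|s^{-2}-s_0^{-2}|.$$
This is $\gtrsim u^24^{-j}$ on $I\cap I_j$, except for at most four values of $j$. By \eqref{vdc1}, the exceptional intervals contribute $O(1)$ to \eqref{vdc2}. On the others, the first derivative test and the trivial bound give $O(\min(2^{j/2}/u,u/2^{j/2}))$, which sums to $O(1)$.
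\end{proof}

\begin{defin}\label{atoms}
For $m=1$, an atom is a function
$$\alpha(s,y)=w(y)\int_0^\infty e^{-r}\big[g_s(u_1(r,y))-g_s(u_2(r,y))\big]\,dr,\qquad|u_1-u_2|\le|y|+r.$$
For $m=2$, an atom is a function $\alpha(s,y)=e^{iu(y)^2/4s}a_1(s,y)+a_2(s,y)$ in $L^\infty_sL^2_y$ such that, for some $Y\ge1$ and all $j$,
\begin{align}
\big\|\,\|a_l(\cdot,y)\|_{BV(I_j)}\big\|_{L^2_y}&\les2^{-j},\qquad l=1,2,\label{atom1}\\
\Big\|\sup_{\varphi,\,I\subset I_j}\Big|\int_Ie^{i\varphi(s)}\alpha(s,y)\,ds\Big|\,\Big\|_{L^2_y}&\les\min(2^j/Y,Y/2^j)^\delta.\label{atom2}
\end{align}
Here $u,u_1,u_2$ are real, and $I$ ranges over intervals. No uniform bound on the $L^\infty_sL^2_y$ norm is required.
\end{defin}

\begin{lemma}\label{bilinear}
Let $\alpha,\tilde\alpha$ be atoms. Suppose that $\|A\|_{\fS_{2m}}\le1$, or that $A$ is multiplication by a function bounded by one. Then, for $T>0$,
$$
\Big|\int_0^Te^{i\varphi(s)}\big(A\alpha(s),\tilde\alpha(T-s)\big)\,ds\Big|\les\Lambda(T):=\begin{cases}T^{-1/2},&m=1,\\T^{-1}\min(1,T)^{\delta/2},&m=2.\end{cases}
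$$
\end{lemma}

\begin{proof}
By symmetry we may restrict to $s\le T/2$. Consider the kernel
$$\cI(y_1,y_2)=\int_0^{T/2}e^{i\varphi(s)}\tilde\alpha(T-s,y_1)\alpha(s,y_2)\,ds.$$
The integral to be bounded is the trace of $A\cI^t$. When $A$ is a multiplication operator, it equals $\int A(y)\cI(y,y)\,dy$. For fixed $y_1$, the phases $u^2/4(T-s)$ of $\tilde\alpha$ are convex in $s$, so they can be absorbed into $\varphi$.

Let $m=1$. The amplitude $(T-s)^{-1/2}$ has $BV$ norm $\les T^{-1/2}$ on $[0,T/2]$. In $\alpha$ we write
$$g_s(u_1)-g_s(u_2)=\int_{u_2}^{u_1}\frac{iu}{2s}g_s(u)\,du.$$
Using \eqref{vdc2} on subintervals of $[\eps,T/2]$ and letting $\eps\to0$, we get
$$|\cI(y_1,y_2)|\les T^{-1/2}w(y_1)w(y_2)\la y_2\ra.$$
Since $\la y\ra w\in L^2$, this bounds both the Hilbert--Schmidt norm and the integral over the diagonal.

Let $m=2$, and let $\cI_j$ be the part of $\cI$ with $s\in I_j$. Set $\eta_j=\min(2^j/Y,Y/2^j)^\delta$, with $Y$ the parameter of $\alpha$. Using \eqref{atom1} for $\tilde\alpha$ and \eqref{atom2} for $\alpha$, we find
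$$|\cI_j(y_1,y_2)|\le b(y_1)c_j(y_2),\qquad\|b\|_2\les T^{-1},\quad\|c_j\|_2\les\eta_j.$$
So the Hilbert--Schmidt norm and the diagonal integral of $\cI_j$ are $\les\eta_j/T$. Integrating the trace norms of rank one operators, \eqref{atom1} also gives $\|\cI_j\|_{\fS_1}\les1/T$. By interpolation, $\|\cI_j\|_{\fS_{4/3}}\les\eta_j^{1/2}/T$. Since $Y\ge1$, the sum over $2^j\le T$ is $\les\Lambda(T)$.
\end{proof}

We call a function $r\ge0$ on $(0,\infty)$ \emph{admissible} if
$$\int_0^\infty r\les1,\qquad r(s)\les s^{-1/2}\ \ (s<2),\qquad r(s)\les\frac1{s\log s}\ \ (s\ge2).$$
Sums and convolutions of admissible functions are admissible. A \emph{delay} is an operator-valued measure $cI\delta_0+\rho(s)\,ds$ with $|c|\le1$ and $\|\rho(s)\|_{\fS_{2m}}$ admissible. By \eqref{kbound},
$$M=I\delta_0-ik(s)w^{-2}V_*\,ds$$
is a delay. Duhamel's formula reads
\begin{equation}\label{Mduh}
we^{-ish}f=M*(we^{is\Delta}f).
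\end{equation}
Let $g^\eps_s=g_s$ if $m=1$, and $g_s^\eps=1_{s>\eps}\,g_s$ if $m=2$, where $0<\eps<1$. The next lemma is where we use that $h$, unlike $-\Delta_y$, has no resonance.

\begin{lemma}\label{decomp}
For each $y'\in\R^m$ there are delays $\rho_l$ and atoms $\alpha_l$ such that
$$M*\big(w\,g^\eps_s(\cdot-y')\big)=\sum_{l=1}^3\rho_l*\alpha_l.$$
The constants are independent of $y'$ and $\eps$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ for $s\le1$ and $\chi=1$ for $s\ge2$. Put $F_Y(s)=\chi(s/Y)g_s(0)$. We claim that
\begin{equation}\label{cancel}
\|M*(wF_1)(s)\|_2\les\la s\ra^{-1}\log^{-2}(2+s).
\end{equation}
Take $\phi\in C_c^\infty$ with $\int\phi=1$. By \eqref{Mduh}, $M*(we^{is\Delta}\phi)=k(s)w^{-1}\phi$, which is $O(\omega(s))$ in $L^2$. For $s\ge2$,
$$|e^{is\Delta}\phi(y)-F_1(s)|\les s^{-m/2}\min(1,\la y\ra^2/s)\le s^{-1-\delta}\la y\ra^{2-m+2\delta}.$$
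By the choice of $\delta$, $\|w(e^{is\Delta}\phi-F_1)\|_2\les\la s\ra^{-1-\delta}$ for all $s>0$, and \eqref{cancel} follows.

We also note the following. Suppose that $v(s)\in L^2$ has admissible norm, and that $\gamma(s)$ is a scalar function such that $w\gamma$ is an atom. Then $v*\gamma=\rho*(w\gamma)$ for the rank one delay $\rho(s)=\|w\|_2^{-2}(\cdot,w)v(s)$.

Let $m=1$, and set
$$\gamma(s)=\int_0^\infty e^{-r}\big[g_s(|y'|)-g_s(|y'|+r)\big]\,dr.$$
For $\zeta$ in the first quadrant, $\int_0^\infty e^{i\zeta^2s}g_s(u)\,ds=e^{i\zeta|u|}/2\zeta$. Comparing Laplace transforms gives $g_s(y')=\gamma+2i\,g_s(0)*\gamma$. Therefore
\begin{multline*}
M*(wg_s(\cdot-y'))=M*\big(w[g_s(\cdot-y')-g_s(-y')]\big)\\+M*(w\gamma)+2i\,[M*(wg_s(0))]*\gamma.
\end{multline*}
The first two terms have the required form. So does the third, because $\|M*(wg_s(0))\|_2$ is admissible. This follows from \eqref{cancel}, as $g_s(0)-F_1(s)$ is $O(s^{-1/2})$ and vanishes for $s\ge2$.

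Let $m=2$, and set $Y=2+|y'|^2$. We take $\rho_1=M$ and
$$\alpha_1(s,y)=w(y)\big(g_s^\eps(y-y')-F_Y(s)\big).$$
The bound \eqref{atom1} is clear, and it implies \eqref{atom2} when $2^j\approx Y$. If $2^{j+1}\le Y$, then $F_Y=0$ on $I_j$. By \eqref{vdc1}, the left side of \eqref{atom2} is then
$$\les2^{j\delta}\big\|w(y)|y-y'|^{-2\delta}\big\|_{L^2_y}\les(2^j/Y)^\delta.$$
If $2^j\ge2Y$, we use instead
$$|\alpha_1|\les w\,s^{-1}(|y-y'|^2/s)^\delta\les w\la y\ra^{2\delta}s^{-1}(Y/s)^\delta.$$
Thus $\alpha_1$ is an atom.

It remains to decompose $Z=M*(wF_Y)$. It vanishes for $s\le Y$. Since $M$ is a finite measure, $\|Z\|_2\les Y^{-1}$ and $\|Z'\|_2\les Y^{-2}$. Hence $\alpha_2=(1-\chi(s/4Y))Z$, which is supported in $[Y,8Y]$, is an atom. We take $\rho_2=I\delta_0$. For $s\ge4Y$ write
$$Z=M*(wF_1)-M*(w(F_1-F_Y)).$$
The function $F_1-F_Y$ is supported in $[1,2Y]$ and has $L^1$ norm $\les\log Y$. By \eqref{cancel}, $\|Z(s)\|_2\les\omega(s)\log Y$ in this range. Also $\|Z'\|_2\les\omega$, since $|F_Y'|\les\omega$. With $Z_1=\chi(s/4Y)Z$, the function $v=Z_1+Z_1'$ therefore satisfies
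$$\|v(s)\|_2\les1_{s\ge4Y}\frac{\log Y}{s\log^2s},$$
which is admissible uniformly in $Y$. Finally, $Z_1=v*e^{-s}$, and $we^{-s}$ is an atom with parameter $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lowprop}]
By \eqref{Mduh} and dominated convergence, we may replace $we^{-ish}f$ in \eqref{goal} by
$$\int M*\big(wg_s^\eps(\cdot-y')\big)f(y')\,dy',$$
provided that our bounds are uniform in $\eps$. We do the same for $g$, fix the two integration variables, and apply Lemma~\ref{decomp}. This leaves nine expressions of the form
$$
\iiint_{T>0}\int_0^Te^{i\varphi(s+\tau_1)}\big(\tilde\rho(d\tau_2)^tA\,\rho(d\tau_1)\,\alpha(s),\,\tilde\alpha(T-s)\big)\,ds\,d\mu,
$$
where $T=t-\tau-\tau_1-\tau_2$.

The term $B$ of $\cT$ has $\tau=0$ and consists of multiplication operators with summable norms. The other two terms contain a factor $k$. By \eqref{kbound} and Proposition~\ref{structure}, their profiles, computed with the $\fS_{2m}$ norm, have admissible densities. Thus the operator in the display is a multiplication operator when $\tau=\tau_1=\tau_2=0$. Otherwise it lies in $\fS_{2m}$, and the distribution of $\tau+\tau_1+\tau_2$, weighted by its $\fS_{2m}$ norm, has an admissible density $r$. Lemma~\ref{bilinear} gives the bound
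$$\Lambda(t)+\int_0^tr(\tau)\Lambda(t-\tau)\,d\tau\les t^{-m/2}+\sup_{[t/2,t]}r\cdot\int_0^t\Lambda(T)\,dT.$$
For $t\le4$ the last term is $\les t^{-1/2}\les t^{-m/2}$. For $t\ge4$ it is $\les(t\log t)^{-1}t^{1/2}$ if $m=1$, and $\les(t\log t)^{-1}\log t$ if $m=2$. In both cases it is $\les t^{-m/2}$.
\end{proof}

\section{Codimensions three and higher}\label{sec:high}

Here $h=-\Delta_y$, and we can take absolute values in \eqref{goal}. The remaining difficulty is the singularity of the free evolution at small times.

\begin{lemma}\label{smooth}
For $m\ge3$ and $\sigma\in\R$, we have $\|k(\tau)\|_{H^\sigma\to H^{\sigma+1/2}}\les(1+\tau^{-1/2})\omega(\tau)$.
\end{lemma}

\begin{proof}
All derivatives of $w$ are $O(w)$. By \eqref{kbound} and the Leibniz rule, $\|k(\tau)\|_{H^j\to H^j}\les\omega(\tau)$ for integers $j\ge0$. Next, $2i\tau\nabla e^{i\tau\Delta}=[e^{i\tau\Delta},y]$, and $\la y\ra w\in L^\infty\cap L^{2m/(m-2)}$. H\"older's inequality and the free $L^p\to L^{p'}$ estimate give
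$$\|w\nabla e^{i\tau\Delta}w\|_{L^2\to L^2}\les\tau^{-1}\la\tau\ra^{1-m/2}.$$
Hence $\|k(\tau)\|_{H^j\to H^{j+1}}\les(1+\tau^{-1})\omega(\tau)$. Duality extends both bounds to all $j\in\Z$, and the claim follows by interpolation.
\end{proof}

\begin{prop}\label{highprop}
Let $m\ge3$, let $H$ be regular, and let $N=2\kappa$. Then \eqref{goal} holds for the product representation of
$$\cT=\sum_{j=0}^{2N}B(-KB)^j-B(KB)^NG(BK)^NB.$$
\end{prop}

\begin{proof}
The identity follows by iterating \eqref{resid}. The $B_\theta$ act on $H^\sigma$, $|\sigma|\le\kappa$, with summable norms. By Lemma~\ref{smooth} and Proposition~\ref{structure}, the operators $A$ in the last term map $H^{-\kappa}$ to $H^\kappa$, and the profile computed with this norm is $\les\omega$. Since $L^1\subset H^{-\kappa}$ and $w\in L^2$, we have
$$\|we^{is\Delta}f\|_{H^{-\kappa}}\les\omega(s)\|f\|_1.$$
So the last term contributes $\les\omega*\omega*\omega(t)\,\|f\|_1\|g\|_1$, as required.

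For the finite sum we argue as in \cite{JSS}. We must integrate the $L^1\to L^\infty$ norm of
$$e^{i\tau_l\Delta}V_{\theta_l}e^{i\tau_{l-1}\Delta}\cdots V_{\theta_1}e^{i\tau_0\Delta},\qquad1\le l\le2N+1,$$
over the simplex $\tau_0+\dots+\tau_l=t$, and sum over the $\theta_i$. Let $b_\theta=\|V_\theta\|_1+\|\widehat{V_\theta}\|_1$, which is summable by \eqref{A}. Writing each $V_{\theta_i}$ as a Fourier integral and using \eqref{gal} in the variable $y$, we see that the norm is $\les t^{-m/2}\prod b_{\theta_i}$. This suffices on the region where all $\tau_i<1$, which has bounded measure.

Otherwise, cut the product into blocks, each containing exactly one $\tau_i\ge1$. Use the bound just proved on each block, and estimate the potentials separating the blocks from $L^\infty$ to $L^1$. The norm is then $\les\prod\omega(\tau_i)\prod b_{\theta_i}$, whose integral is $\les\omega(t)\prod b_{\theta_i}$.
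\end{proof}

Corollary~\ref{reduction} and Propositions~\ref{lowprop} and \ref{highprop} give \eqref{disp}. This completes the proof of Theorem~\ref{main}.

\section{Repulsive potentials}\label{sec:rep}

We prove Theorem~\ref{repulsive} by a Rellich identity in the transverse variable. This is a standard tool for gratings; see \cite{BS}. The first lemma is a form of an inequality of Morawetz and Ludwig \cite{ML}; compare \cite[Lemma 2.1]{CM}.

\begin{lemma}\label{rellich}
Let $g\in L^2(\R^m)$ be supported in $|y|\le R$, let $\lambda\in\R\setminus\{0\}$, and let $v=(-\Delta-\lambda-i0)^{-1}g$. With $J=\Im\int\bar gv\ge0$, we have
$$2\int_{|y|<R}|\nabla v|^2\le2\Re\int\bar g\big(y\cdot\nabla v+\tfrac m2v\big)+2R\sqrt{\lambda_+}\,J.$$
\end{lemma}

\begin{proof}
Let $\nabla_T$ be the tangential gradient. For $r\ge R$ set
$$N(r)=\Re\int_{|y|=r}\bar vv_r,\qquad P(r)=r\int_{|y|=r}\big(|v_r|^2-|\nabla_Tv|^2+\lambda|v|^2\big)+mN(r).$$
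Integration by parts gives
$$2\int_{|y|<r}|\nabla v|^2=2\Re\int\bar g\big(y\cdot\nabla v+\tfrac m2v\big)+P(r),\qquad J=\Im\int_{|y|=r}\bar vv_r.$$
If $\lambda<0$, then $P$ is nondecreasing and tends to zero, so $P(R)\le0$.

If $\lambda>0$, then $(P-N)'=\int_{|y|=r}(|\nabla v|^2+\lambda|v|^2)\ge2\sqrt\lambda J$. Moreover,
$$P-N-2r\sqrt\lambda J=\int_{|y|=r}\Big(r|v_r-i\sqrt\lambda v|^2-r|\nabla_Tv|^2+(m-1)\Re\,\bar v(v_r-i\sqrt\lambda v)\Big),$$
which is $O(1/r)$ because $v$ is outgoing. Hence $P(R)\le N(R)+2R\sqrt\lambda J$. For $m=1$ we have $N(R)=0$. For $m\ge2$ the spherical harmonic components of $v$ are multiples of $r^{1-m/2}H^{(1)}_\nu(\sqrt\lambda r)$. Their moduli decrease, by Nicholson's formula, so $N(R)\le0$.
\end{proof}

The potential may vanish between the scatterers, so we also need an observability estimate. For periodic $q$ it is due to Wunsch \cite{Wun}. The proof below separates frequencies near a sphere into clusters, an idea found in \cite{Bou}.

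\begin{lemma}\label{obs}
Let $q(x)=\sum_{\theta\in\Gamma}q_\theta e^{i\theta\cdot x}\ge0$, with $0<\sum|q_\theta|<\infty$. Then, uniformly in $E\in\R$,
$$\|u\|_{L^2(\R^d)}^2\les\|(\Delta+E)u\|_{L^2(\R^d)}^2+\int q|u|^2\,dx.$$
\end{lemma}

\begin{proof}
It suffices to show that $\|u\|^2\les\int q|u|^2$ when $\hat u$ is supported in the shell $\Omega=\{||\xi|^2-E|\le1\}$. Put $q_\theta=0$ for $\theta\notin\Gamma$. We claim that there are $\eps_j>0$, independent of $E$, such that
\begin{equation}\label{discrete}
\sum_{\xi,\xi'\in F}q_{\xi'-\xi}c_\xi\overline{c_{\xi'}}\ge\eps_j\sum_{\xi\in F}|c_\xi|^2
\end{equation}
for every finite $F\subset\Omega$ of affine dimension at most $j$. We can take $\eps_0=q_0>0$.

Given $\eps_{j-1}$, choose a finite symmetric set $\Theta$ with $\sum_{\theta\notin\Theta}|q_\theta|\le\eps_{j-1}/2$. Call two points adjacent if their difference is in $\Theta$. If all connected components of $F$ have dimension less than $j$, then \eqref{discrete} holds with constant $\eps_{j-1}/2$, by Schur's test for the cross terms.

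To treat the other case, let $F'\subset\Omega$ be finite and connected, and let $P_L$ be the orthogonal projection onto $L=\operatorname{span}(F'-F')$. We show by induction on $\dim L$ that
\begin{equation}\label{cluster}
|P_L\xi|\le C_\Theta\qquad\text{for all }\xi\in\Omega\cap(F'+L).
\end{equation}
This is trivial for $L=\{0\}$. Otherwise, build $F'$ by adding one adjacent point at a time. At the last step that raises the dimension, we add $\xi+\theta$ to a connected set containing $\xi$, whose differences span a space $L'$ with $L=L'\oplus\R\theta$. By induction $P_{L'}\xi$ is bounded, and $|2\xi\cdot\theta+|\theta|^2|\le2$. There are only finitely many pairs $(L',\theta)$, so $P_L\xi$ is bounded. Any other $\xi'\in\Omega\cap(\xi+L)$ satisfies $|P_L\xi'|^2\le|P_L\xi|^2+2$. This proves \eqref{cluster}.

If a component of $F$ has dimension $j$, then \eqref{cluster} bounds the diameter of all of $F$. We now use the Logvinenko--Sereda theorem; see \cite{Kov}. It states that if a set $S$ fills a fixed positive fraction of every ball of some fixed radius, then $\|f\|_2\le C_\rho\|f\|_{L^2(S)}$ whenever $\hat f$ is supported in a ball of radius $\rho$. By almost periodicity, $S=\{q>\frac12\sup q\}$ is such a set. Apply the theorem to $f=\psi(\eta x)\sum c_\xi e^{i\xi\cdot x}$, with $\hat\psi\in C_c^\infty$, and let $\eta\to0$. This gives \eqref{discrete}.

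Finally, let $\Phi\subset\Gamma$ be finite. Apply \eqref{discrete} with $F=(\xi+\Phi)\cap\Omega$ and $c=\hat u$, and integrate in $\xi$. We obtain
$$\sum_\theta\frac{|\Phi\cap(\Phi-\theta)|}{|\Phi|}\,q_\theta\int\hat u(\xi)\overline{\hat u(\xi+\theta)}\,d\xi\ge\eps_d\|\hat u\|_2^2.$$
Along a F{\o}lner sequence of the abelian group $\Gamma$, each ratio tends to one. Plancherel's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{repulsive}]
Choose $R$ so that $V$ and $V_*$ vanish for $|y|\ge R-1$. Let $\mathcal Z=\R^d\times\{|y|<R\}$ and $W=V-V_*$. On $L^2(\mathcal Z)$ define
$$K_0(z)=1_{\mathcal Z}(H_*-z)^{-1}1_{\mathcal Z},\qquad L_s(z)=I+sWK_0(z),\qquad0\le s\le1.$$
These operators are analytic for $\Im z>0$, and bounded and continuous for $\Im z\ge0$. We will show that
\begin{equation}\label{apriori}
\|f_1\|\le C_0\|L_s(E)f_1\|,\qquad E\in\R,\quad0\le s\le1.
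\end{equation}
This implies the theorem. Indeed, suppose that $L_s(z)^{-1}$ exists and is bounded on $\Im z\ge0$. By the maximum principle for bounded analytic functions, it is bounded by $C_0$. A Neumann series then lets us increase $s$ by a fixed amount. Starting from $s=0$, we reach $s=1$. The identity
$$(H-z)^{-1}=(H_*-z)^{-1}-(H_*-z)^{-1}L_1(z)^{-1}W(H_*-z)^{-1}$$
then yields \eqref{reg}.

The bound \eqref{apriori} is clear for $s\le s_0$, if $s_0>0$ is small. Let $s\ge s_0$, and set
$$f=L_s(E)f_1,\qquad u=K_0(E)f_1,\qquad V^s=sV+(1-s)V_*,\qquad g=f-V^su.$$
Let hats denote the unitary Fourier transform in $x$, and let $\lambda=E-|\xi|^2$. For almost every $\xi$ we have $\hat u(\xi)=(-\Delta_y-\lambda-i0)^{-1}\hat g(\xi)$ on $|y|<R$. Let $J(\xi)$ be as in Lemma~\ref{rellich}.

For $\lambda>0$, the quantity $\sqrt\lambda J$ is a constant times the squared $L^2$ norm of the Fourier transform of $\hat g(\xi)$ on the sphere of radius $\sqrt\lambda$. The trace inequality for functions supported in $|y|\le R$ is uniform in the radius of the sphere. It gives
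\begin{equation}\label{trace}
\sqrt\lambda J\les\|\hat g(\xi)\|^2,\qquad\sqrt\lambda J\les\|\hat f(\xi)\|^2+\lambda^{-1}\|\nabla_y\widehat{V^su}(\xi)\|^2.
\end{equation}
The first bound and Lemma~\ref{rellich} show that $X=\|u\|_{L^2(\mathcal Z)}+\|\nabla_yu\|_{L^2(\mathcal Z)}$ is finite. Since $V^s$ is real,
\begin{equation}\label{flux}
\int J\,d\xi=\Im\int\bar fu\le\|f\|X.
\end{equation}

Now integrate Lemma~\ref{rellich} in $\xi$. We have
$$-2\Re\int V^s\bar u\big(y\cdot\nabla_yu+\tfrac m2u\big)=\int(y\cdot\nabla_yV^s)|u|^2\le-s_0\int|y\cdot\nabla_yV||u|^2.$$
Given $\lambda_0\ge1$, use \eqref{flux} where $\lambda\le\lambda_0$, and the second bound in \eqref{trace} where $\lambda>\lambda_0$. We obtain
\begin{equation}\label{virial}
\|\nabla_yu\|^2+\int|y\cdot\nabla_yV||u|^2\les\sqrt{\lambda_0}\,\|f\|X+\|f\|^2+\lambda_0^{-1}X^2.
\end{equation}

It remains to control $\|u\|$. Take $\phi\in C_c^\infty(\{R-1<|y|<R\})$ with $\int\phi=1$, and let $u_0(x)=\int\phi u\,dy$. Poincar\'e's inequality gives $\|u-u_0\|_{L^2(\mathcal Z)}\les\|\nabla_yu\|$. Since $\phi V^s=0$, the equation gives $\|(\Delta_x+E)u_0\|\les\|\nabla_yu\|+\|f\|$. The function
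$$q(x)=\int|y\cdot\nabla_yV|\,dy=m\int V\,dy$$
satisfies the hypotheses of Lemma~\ref{obs}. Applying that lemma to $u_0$, we find
$$X^2\les\|\nabla_yu\|^2+\int|y\cdot\nabla_yV||u|^2+\|f\|^2.$$
Together with \eqref{virial} for large $\lambda_0$, this gives $X\les\|f\|$. As $f_1=f-sWu$, \eqref{apriori} follows.
\end{proof}

\section{Periodic potentials in the plane}\label{sec:plane}

In this section $d=m=1$ and $\Gamma=\Z$. Let $H(\xi)$ and $H_*(\xi)$, $0\le\xi\le1$, be the Floquet fibers on $L^2(\Sigma)\cong\ell^2(\Z;L^2(\R))$. The fiber of $I+K(z)B$ is
$$\mathcal L(\xi,z)=I+K(\xi,z)B,\qquad K(\xi,z)=\bigoplus_{\theta\in\Z}\hat k\big(z-(\xi+\theta)^2\big).$$
The function $\hat k$ is continuous on $\Im z\ge0$, takes compact values, and vanishes at infinity. So $K(\xi,z)$ is compact and norm continuous. By \eqref{resid}, $\mathcal L(\xi,z)$ is invertible for $\Im z>0$, and $H$ is regular if the inverses are uniformly bounded.

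\begin{lemma}\label{kernel}
If $E\in\R$ and $\mathcal L(\xi,E)$ is not invertible, then there is a guided wave or a threshold resonance. Moreover, $\ker(H(\xi)-E)$ is finite dimensional.
\end{lemma}

\begin{proof}
By the Fredholm alternative, there is a nonzero $w\psi\in\ker\mathcal L(\xi,E)$. With $\lambda_\theta=E-(\xi+\theta)^2$ and $W=V-V_*$, this means that
$$\psi_\theta=-(h-\lambda_\theta-i0)^{-1}(W\psi)_\theta.$$
In particular $H\psi=E\psi$. The terms with $\lambda_\theta<0$ sum to a function in $L^2(\Sigma)$. If $\lambda_\theta=0$, the Green's function of $h$ is $O(\la y'\ra)$ uniformly in $y$. Then $\psi_\theta$ is bounded, since $\la y\ra(W\psi)_\theta\in L^1$. In both cases the Green's function is real and symmetric, so
$$\Im\la\psi_\theta,(V\psi)_\theta\ra=\Im\la\psi_\theta,(W\psi)_\theta\ra=0.$$

For the finitely many $\lambda_\theta>0$ we have
$$\psi_\theta(y)=\frac{-i}{2\sqrt{\lambda_\theta}}\int e^{i\sqrt{\lambda_\theta}|y-y'|}(V\psi)_\theta(y')\,dy'.$$
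Here $\Im\la\psi_\theta,(V\psi)_\theta\ra$ is a nonzero multiple, with a fixed sign, of $\sum_\pm|\widehat{(V\psi)_\theta}(\pm\sqrt{\lambda_\theta})|^2$. Since $\Im\la\psi,V\psi\ra=0$, all these Fourier transforms vanish. Hence
$$|\psi_\theta(y)|\les\int_{|y'|>|y|}|(V\psi)_\theta|\,dy'\les\la y\ra^{(1-\beta)/2}\in L^2.$$
This proves the first claim.

If $\psi\in\ker(H(\xi)-E)$, then $\psi=-(H_*(\xi)-E-i\eps)^{-1}(W\psi+i\eps\psi)$. Since $H_*(\xi)$ has no eigenvalues, letting $\eps\to0$ gives $w\psi\in\ker\mathcal L(\xi,E)$. This kernel is finite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Suppose first that there are no guided waves or threshold resonances. By Lemma~\ref{kernel} and continuity, $\mathcal L(\xi,z)^{-1}$ is bounded for bounded $z$.

Large $z$ are governed by the averaged operator $h_0=-\partial_y^2+V_0$. The essential spectrum of $H(0)$ is $[0,\infty)$ and there are no guided waves, so $H(0)\ge0$. Testing on functions of $y$ gives $h_0\ge0$. Suppose that $h_0\phi=0$ with $\phi\neq0$ bounded. Let $\phi_j=\chi_0(y/j)\phi$, where $\chi_0\in C_c^\infty$ is real and equals one near zero. Then $\la H(0)\phi_j,\phi_j\ra=O(1/j)$. The Cauchy--Schwarz inequality for the form of $H(0)$ gives $H\phi=0$, contrary to the hypothesis. So $h_0$ has no eigenvalues and no zero energy resonance. The argument of Lemma~\ref{kernel}, with a single channel, now shows that $I+\hat k(z)B_0$ is invertible on $\Im z\ge0$. The inverses are uniformly bounded, since $\hat k$ vanishes at infinity.

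Given $\eps>0$, choose $\lambda_0$ so that $\|\hat k(z)\|\le\eps$ for $|z|\ge\lambda_0$. Let $\Pi$ project onto the channels with $|z-(\xi+\theta)^2|<\lambda_0$. For large $|z|$ there are at most two such $\theta$, and if there are two, their difference tends to infinity with $|z|$. Since $\|B_\theta\|_\infty\to0$, the operator $I+\Pi KB\Pi$ on the range of $\Pi$ differs by $o(1)$ from a direct sum of operators $I+\hat k(\cdot)B_0$. So the block triangular operator $I+\Pi KB$ has an inverse bounded independently of $\eps$. As $\mathcal L=I+\Pi KB+O(\eps)$, a small $\eps$ gives a uniform bound on $\mathcal L^{-1}$. Thus $H$ is regular, and Theorem~\ref{main} applies.

Now suppose that $\mathcal E=\ker(H(\xi)-E)\ne\{0\}$. By Lemma~\ref{kernel}, the compression of $2D$ to $\mathcal E$ has an eigenvector $\psi$, with real eigenvalue $c$. Then $(2D-c)\psi\perp\mathcal E$. For each $\eps>0$ there is therefore $\psi_1$ in the domain of $H(\xi)$ with
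$$\|(2D-c)\psi+(H(\xi)-E)\psi_1\|_{L^2(\Sigma)}\le\eps.$$
Extend $\psi$ and $\psi_1$ quasi-periodically, let $\chi_R(x)=\chi_0(x/R)$ with $R\ge1$, and set
$$u(t)=e^{-iEt}\big[\chi_R(x-ct)\psi+(D\chi_R)(x-ct)\psi_1\big].$$
A direct computation gives
$$\|(H-i\partial_t)u\|_{L^2(\R^2)}\le R^{1/2}(C\eps R^{-1}+C_\eps R^{-2}).$$
For large $t$ take $R=\sqrt\eps\,t$. By Duhamel's formula,
$$\big\|e^{-itH}(\chi_R\psi)-e^{-iEt}\chi_R(\cdot-ct)\psi\big\|_2\le C\sqrt\eps\,R^{1/2}.$$
Both functions have $L^2$ norm $\approx R^{1/2}$. Cut off $\chi_R\psi$ and $\chi_R(\cdot-ct)\psi$ to a strip $|y|\le Y$, with $Y$ large and independent of $\eps$. This changes them by a small fraction in $L^2$, and makes their $L^1$ norms $O(R)$. For small $\eps$, pairing the evolution of the first with the second gives
$$R\les R^2\|e^{-itH}\|_{L^1\to L^\infty}.$$
Thus $t\,\|e^{-itH}\|_{L^1\to L^\infty}\gtrsim\eps^{-1/2}$ for all large $t$, and $\eps$ is arbitrary.
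\end{proof}

\end{document}
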